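\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mat}[1]{\mathsf{#1}}
\newcommand{\vect}[1]{\mathbf{#1}}

\title{The Capacity Ceiling of Multipath Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Non-coherent multipath channels whose path gains stay constant over blocks of $T$ symbols are studied at high signal-to-noise ratio. If the variance of the $\ell$-th gain is $\rho^\ell$, then capacity is shown to saturate at $(T-1)\log(1/\rho)$ nats, up to a logarithmic term. To first order, the ceiling is thus the ratio of coherence time to delay spread, for any fixed numbers of antennas. If there are $L$ paths and $T\geq2$, then the capacity pre-log is shown to be asymptotic to $2(T-1)/L$ as $L/T\to\infty$, uniformly in the numbers of antennas.
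\end{abstract}

\section{Introduction}

The subject of this paper is the capacity, at high signal-to-noise ratio (SNR), of multipath fading channels whose path gains are known to neither terminal. When the fading is regular, so that its past does not determine its present, the capacity of a single path grows like $\log\log\SNR$ \cite{LM}. Koch and Lapidoth \cite{KL1} discovered that with infinitely many paths of geometrically decaying variances, capacity is bounded. In \cite{KL2} they showed that faster than exponential decay makes it unbounded, and that finitely many paths again give $\log\log\SNR$. See \cite{VKV} for related results on networks.

The picture is different for block fading, where the gains stay constant for $T$ symbols. A single path then has capacity pre-log $1-1/T$ \cite{HM}, and multiple antennas raise the pre-log further \cite{ZT}. For $L<T$ paths, with a cyclic prefix whose cost is ignored, the pre-log is $1-L/T$ \cite{VHHK,LV,KS}. These results require the impulse response to be shorter than a block. The converse in \cite{KL1,KL2}, on the other hand, requires the fading to have an innovation in every symbol. Neither approach tells us whether the ceiling of \cite{KL1} survives a long coherence time, how high it is, or whether antennas raise it.

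We answer these questions. If the variances decay like $e^{-a\ell}$, so that the delay spread is about $1/a$, then the ceiling is $(T-1)a$ nats up to a logarithmic term. One antenna at each end attains this value, and the numbers of antennas enter only the error term. We also treat $L\geq T$ paths. Every block then brings at least as many unknown gains as observations, and the formula $1-L/T$ suggests that no pre-log remains. In fact the pre-log is positive, and it is asymptotic to $2(T-1)/L$. We now specify the model and state these results.

\subsection{Channel Model}

There are $M$ transmit and $N$ receive antennas. The inputs $\vect x_1,\vect x_2,\ldots\in\mathbb C^M$ produce the outputs
\begin{equation}\label{eq:channel}
\vect Y_k=\sum_{\ell=0}^{k-1}\mathbb H^{(\ell)}_{\lceil k/T\rceil}\,\vect x_{k-\ell}+\vect Z_k\in\mathbb C^N,\qquad k\geq1 .
\end{equation}
The positive integer $T$ is the coherence time, and the $N\times M$ matrix $\mathbb H_b^{(\ell)}$ holds the gains of path $\ell$ in block $b$. The noise components are independent and identically distributed (IID) $\mathcal{CN}(0,\sigma^2)$.

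As a process in $b$, each entry of $\mathbb H^{(\ell)}_b$ is stationary with mean zero and variance $\alpha_\ell$, where $\alpha_0>0$ and $\sum_\ell\alpha_\ell<\infty$. These processes, the noise, and the input are mutually independent. The gains need not be Gaussian. We only require a constant $0\leq\kappa<\infty$ such that each of these processes with $\alpha_\ell>0$ has differential entropy rate at least\footnote{Logarithms are natural. For one antenna at each end, the best $\kappa$ is $\log(\pi e)-\inf_\ell(h_\ell-\log\alpha_\ell)$, where $h_\ell$ is the entropy rate of path $\ell$. The fading law enters the upper bounds of \cite{KL1,KL2} through the same quantity.}
\begin{equation}\label{eq:kappa}
\log(\pi e\alpha_\ell)-\kappa .
\end{equation}
For Rayleigh fading that is IID over the blocks, $\kappa=0$. The terminals know the law of the gains but not their values. For $T=M=N=1$, \eqref{eq:channel} is the channel of \cite{KL1}.

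\subsection{Channel Capacity}

Following \cite{KL1}, we set
\begin{equation}\label{eq:capacity}
C(\SNR)\triangleq\liminf_{n\to\infty}\frac1n\sup I(\vect X_1^n;\vect Y_1^n),\qquad \SNR\triangleq\frac{P}{\sigma^2},
\end{equation}
with the supremum taken over the input laws that satisfy $\sum_{k=1}^n\E\|\vect X_k\|^2\leq nP$. As in \cite{KL1}, our statements concern this information quantity, which upper bounds every achievable rate. The \emph{ceiling} and the lower and upper \emph{pre-logs} are
\[
C_\infty\triangleq\sup_{\SNR>0}C(\SNR),\qquad
\underline\Pi\triangleq\liminf_{\SNR\to\infty}\frac{C(\SNR)}{\log\SNR},\qquad
\overline\Pi\triangleq\limsup_{\SNR\to\infty}\frac{C(\SNR)}{\log\SNR}.
\]

\subsection{Main Results}

\begin{theorem}\label{thm:ceiling}
Let $0<\rho<1$ and $a=\log(1/\rho)$. Suppose that $\alpha_{\ell+1}\geq\rho\alpha_\ell$ for all $\ell$ and that $\alpha_\ell^{1/\ell}\to\rho$. Then, for all $T$, $M$, and $N$,
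\begin{equation}\label{eq:ceiling}
(T-1)a\;\leq\;C_\infty\;\leq\;(T-1)a+M\log\bigl(16N^2T^2(aT+2)\bigr)+N\kappa+7 .
\end{equation}
In particular, $C_\infty/T\to a$ as $T\to\infty$.
\end{theorem}

The hypothesis holds for $\alpha_\ell=\rho^\ell$, and whenever $\alpha_{\ell+1}/\alpha_\ell$ decreases to $\rho$. For example, with single antennas, IID Rayleigh fading, $a=0.1$, and $T=10^4$, the ceiling lies between $999$ and $1036$ nats.

\begin{theorem}\label{thm:prelog}
Let $T\geq2$, and suppose that $\alpha_\ell>0$ exactly when $\ell<L$. Then $\overline\Pi\leq2+2T/L$ for all $M$ and $N$. If $L\geq T$, then moreover
\begin{equation}\label{eq:prelog}
\max\left\{\frac{\lfloor T/2\rfloor}{L+14T},\;\frac{2(T-1)}{L}\Bigl(1-6\,(T/L)^{1/3}\Bigr)\right\}
\leq\underline\Pi\leq\overline\Pi\leq\frac{2(T-1)}{L-T+2}.
\end{equation}
Both pre-logs are therefore asymptotic to $2(T-1)/L$ as $L/T\to\infty$, uniformly in $T$, $M$, and $N$.
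\end{theorem}

The lower bounds use one antenna at each end and satisfy a peak-power constraint. The upper bounds remain valid with a limit superior in \eqref{eq:capacity}. The two theorems are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}. Section~\ref{sec:between} treats variances that lie between the two cases.

\section{Proof of Theorem~\ref{thm:ceiling}}\label{sec:proof1}

Like the converse in \cite{KL1}, our upper bound uses an auxiliary output density \cite{LM} and a telescoping sum. We apply them to a noisy copy of the input instead of to the channel output. The quantity that telescopes is the log-determinant known from online linear regression and universal prediction \cite{Vovk,AW,SKF}.

\subsection{Side Information}

From now on $\sigma^2=1$, so $P=\SNR$. We put $\vect X_k=\vect 0$ for $k\notin\{1,\ldots,n\}$. In the upper bounds we take $n$ to be a multiple of $T$, which can be arranged by appending zeros. We abbreviate $\vect X_1^n$ and $\vect Y_1^n$ by $X$ and $Y$.

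For a positive definite matrix $\mat S$, let $\mat S^-$ be $\mat S$ without its last row and column, and $\mat S^+$ be $\mat S$ without its first row and column. Likewise, $\vect y^-$ is $\vect y$ without its last entry. Write $\|\vect y\|_{\mat S}^2=\vect y^\dagger\mat S\vect y$, and call a vector \emph{monic} if its last entry is $1$. The Schur complement
\[
s(\mat S)\triangleq\frac{\det\mat S}{\det\mat S^-}=\min_{\vect w\text{ monic}}\|\vect w\|^2_{\mat S}
\]
is monotone in $\mat S$. (An empty determinant is $1$.) If $\vect w=\vect w(\mat S)$ is the minimizer, then for any $\vect y$ with last entry $y$,
\begin{align}
\|\vect y\|_{\mat S}^2&=\|\vect y^--y\,\vect w^-\|^2_{\mat S^-}+s(\mat S)\,|y|^2,\label{eq:schur1}\\
\|\vect y\|_{\mat S^{-1}}^2&=\|\vect y^-\|^2_{(\mat S^-)^{-1}}+|\vect w^\dagger\vect y|^2/s(\mat S).\label{eq:schur2}
\end{align}

Let $\mat V_j$ be the $T\times M$ matrix with rows $\vect X_{j-T+1}^\top,\ldots,\vect X_j^\top$, and let
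\begin{equation}\label{eq:K}
\mat K_k\triangleq\mat I+\sum_{\ell\geq0}\alpha_\ell\mat V_{k-\ell}\mat V_{k-\ell}^\dagger .
\end{equation}
Given $X$, the $T$ outputs of any one receive antenna in block $b$ have mean zero and covariance matrix $\mat K_{bT}$.

\begin{lemma}\label{lem:side}
Let $\Omega$ be conditionally independent of $Y$ given $X$, and let $\mat Q_b$ be functions of $\Omega$ with $\mat K_{bT}\preceq\mat Q_b$. Then
\[
I(X;Y)\leq I(X;\Omega)+N\sum_{b=1}^{n/T}\E\log\frac{\det\mat Q_b}{\det\mat K_{bT}}+nN\kappa .
\]
\end{lemma}

\begin{proof}
We have $I(X;Y)\leq I(X;\Omega)+h(Y|\Omega)-h(Y|X)$. Since Gaussian laws maximize entropy,
\[
h(Y|\Omega)\leq N\sum_b\E\log\det(\pi e\mat Q_b).
\]

To bound $h(Y|X)$ we use the matrix entropy-power inequality \cite{ZF,RZ}. It states that if $\vect A$ has independent complex entries $A_i$ of finite variance, and if $\mat U$ has orthonormal rows and has columns $\vect u_i$, then\footnote{The argument of \cite{GSV} applies to complex entries. For $\vect A\in\mathbb C^d$, one has $h(\vect A)=d\log(\pi e)-\int_0^\infty\bigl(\frac d{1+t}-\mathrm{mmse}(\vect A,t)\bigr)dt$, where $\mathrm{mmse}(\vect A,t)$ is the least mean squared error in estimating $\vect A$ from $\sqrt t\vect A+\vect Z$. Observing this vector is at least as good as observing its image under $\mat U$. Hence $\mathrm{mmse}(\mat U\vect A,t)\geq\sum_i\|\vect u_i\|^2\,\mathrm{mmse}(A_i,t)$.}
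\begin{equation}\label{eq:epi}
h(\mat U\vect A)\geq\sum_i\|\vect u_i\|^2h(A_i).
\end{equation}
Expand $h(Y|X)$ by the chain rule over blocks and receive antennas. In each term, condition also on the gains and the noise of all earlier blocks and of all other receive antennas. The $T$ outputs in question equal $\mat K_{bT}^{1/2}\mat U\vect A$. Here $\mat U$ is a function of $X$ with $T$ orthonormal rows, and $\vect A$ lists the finitely many current gains and noise samples that matter, scaled to unit variance.

The entries of $\vect A$ are conditionally independent. By \eqref{eq:kappa} and stationarity, their conditional entropies are at least $\log(\pi e)-\kappa$. As $\sum_i\|\vect u_i\|^2=T$, inequality \eqref{eq:epi} shows that the term is at least $\E\log\det(\pi e\mat K_{bT})-T\kappa$.
\end{proof}

\subsection{The Upper Bound}

The upper bound in \eqref{eq:ceiling} is the case $\beta_\ell=\alpha_\ell$ of the next proposition. The general case is needed in Section~\ref{sec:between}.

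\begin{proposition}\label{prop:upper}
Let $0<\rho<1$ and $a=\log(1/\rho)$. Let $\{\beta_\ell\}$ be summable, with $\beta_\ell\geq\alpha_\ell$ and $\beta_{\ell+1}\geq\rho\beta_\ell$ for all $\ell$. Then
\[
C(\SNR)\leq(T-1)a+M\log\bigl(16N^2T^2(aT+2)\bigr)+N\kappa+7+N\,\SNR\sum_\ell(\beta_\ell-\alpha_\ell).
\]
\end{proposition}

\begin{proof}
Scaling the gains and the inputs by reciprocal factors, we may assume $\sum_\ell\beta_\ell=1$. Set
\[
r=\rho e^{-1/T},\qquad\gamma=\rho e^{-2/T},\qquad\theta=\log\frac1\gamma=a+\frac2T,\qquad\epsilon^2=\frac1{8MN^2T^3}.
\]
Define $\bar{\mat K}_k$ and $\mat R_k$ by \eqref{eq:K}, with $\alpha_\ell$ replaced by $\beta_\ell$ and by $r^\ell$, respectively. Then
\begin{equation}\label{eq:R}
\mat R_0=\mat I,\qquad\mat R_k\succeq r\mat R_{k-1},\qquad\mat R_k^-=\mat R_{k-1}^+ .
\end{equation}

\emph{The noisy copy.} Given $X$, construct a circularly-symmetric Gaussian sequence $\xi_{1-T},\ldots,\xi_n$ as follows. The first $T$ samples are IID $\mathcal{CN}(0,1)$. For $k\geq1$, draw $\xi_k$ from the conditional law of the last entry of a $\mathcal{CN}(\vect0,\mat R_k)$ vector, given that its other entries are $\xi_{k-T+1},\ldots,\xi_{k-1}$. By \eqref{eq:R} and induction, $(\xi_{k-T+1},\ldots,\xi_k)$ has covariance matrix $\mat R_k$. The variance of $\xi_k$ given its past is $s(\mat R_k)$.

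Take one such sequence for each transmit antenna, independently given $X$, collect them in vectors $\boldsymbol\xi_k$, and put
\[
\vect U_k=\vect X_k+\epsilon\boldsymbol\xi_k,\qquad U=\vect U_{1-T}^n .
\]
Let $\hat{\mat V}_j$ be formed from $U$ as $\mat V_j$ is formed from $X$. Then
\begin{equation}\label{eq:Vhat}
\E\bigl[\hat{\mat V}_j\hat{\mat V}_j^\dagger\bigm|X\bigr]=\mat V_j\mat V_j^\dagger+M\epsilon^2\mat R_j .
\end{equation}
We show that $U$ reveals about $(T-1)a$ nats per symbol, and that it nearly determines the matrices $\bar{\mat K}_{bT}$.

\emph{The information in the copy.} Let $\mat G_0=\mat I$ and $\mat G_k=\gamma\mat G_{k-1}+\hat{\mat V}_k\hat{\mat V}_k^\dagger$. From \eqref{eq:R}, \eqref{eq:Vhat}, and $\sum_{i\geq0}e^{-i/T}\leq2T$ we get
\begin{equation}\label{eq:G}
\E[\mat G_k|X]\preceq\mat R_k+M\epsilon^2\sum_{j=1}^k(\gamma/r)^{k-j}\mat R_k\preceq2\mat R_k .
\end{equation}
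Pass from $\gamma\mat G_{k-1}$ to $\mat G_k$ in $M$ updates $\mat G'=\mat G+\vect v\vect v^\dagger$, one for each column $\vect v$ of $\hat{\mat V}_k$. The last entry of $\vect v$ is a new sample of $U$, whereas $\mat G$ and $\vect v^-$ depend only on samples that have already been processed. Put
\[
d=1+\|\vect v^-\|^2_{(\mat G^-)^{-1}}=\frac{\det\mat G'^-}{\det\mat G^-},\qquad\Delta=\vect w(\mat G)^\dagger\vect v .
\]
By \eqref{eq:schur2}, $\det\mat G'/\det\mat G=d+|\Delta|^2/s(\mat G)$, so $s(\mat G')=s(\mat G)+|\Delta|^2/d$.

The number $\Delta$ is the new sample plus a function of the processed ones. Hence, for $\nu>0$,
\[
f=\frac{\nu}{\pi\,d\,s(\mat G)}\left(1+\frac{|\Delta|^2}{d\,s(\mat G)}\right)^{-\nu-1}
\]
is a conditional density for the new sample. It satisfies
\begin{equation}\label{eq:student}
-\log f=\log\frac{\pi s(\mat G')}{\nu}+\log\frac{\det\mat G'^-}{\det\mat G^-}+\nu\log\frac{s(\mat G')}{s(\mat G)} .
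\end{equation}

We sum \eqref{eq:student} over all $nM$ updates. The last two terms telescope to
\[
n(T-1+\nu)\theta+\log\det\mat G_n^-+\nu\log s(\mat G_n).
\]
By \eqref{eq:G}, $\E\tr\mat G_n\leq2T(1+nP)$. The two terms involving $\mat G_n$ thus have expectation at most $O(\log n)$, uniformly over the input laws. For the first term of \eqref{eq:student} we use $s(\mat G')\leq\|\vect w(\mat R_k)\|^2_{\mat G_k}$. Jensen's inequality and \eqref{eq:G} then give
\[
\E\log s(\mat G')\leq\E\log\bigl(2s(\mat R_k)\bigr).
\]

The expected sum of the terms $-\log f$ upper bounds $h(\vect U_1^n|\vect U_{1-T}^0)$. Furthermore, $\vect U_{1-T}^0$ is independent of $X$, and
\[
h(\vect U_1^n|\vect U_{1-T}^0,X)=M\sum_{k=1}^n\E\log\bigl(\pi e\epsilon^2s(\mat R_k)\bigr).
\]
Subtracting, and choosing $\nu=M/\theta$, we obtain
\begin{align}
\frac1nI(X;U)&\leq(T-1+\nu)\theta+M\log\frac2{e\nu\epsilon^2}+o(1)\nonumber\\
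&\leq(T-1)a+2+M\log\bigl(16N^2T^2(aT+2)\bigr)+o(1).\label{eq:cost}
\end{align}

\emph{The accuracy of the copy.} Fix $k=bT$, and consider the estimate
\[
\hat{\mat K}_k=\mat I+\sum_{j=1}^k\beta_{k-j}\hat{\mat V}_j\hat{\mat V}_j^\dagger .
\]
We can write $\bar{\mat K}_k=\mat A\mat A^\dagger$ and $\hat{\mat K}_k=(\mat A+\mat B)(\mat A+\mat B)^\dagger$, where
\[
\mat A=\bigl[\mat I,\sqrt{\beta_{k-1}}\mat V_1,\ldots,\sqrt{\beta_0}\mat V_k\bigr],\qquad
\mat B=\bigl[\mat 0,\sqrt{\beta_{k-1}}(\hat{\mat V}_1-\mat V_1),\ldots,\sqrt{\beta_0}(\hat{\mat V}_k-\mat V_k)\bigr].
\]
The hypothesis on $\{\beta_\ell\}$ gives $\sum_{i=0}^\ell\beta_{\ell-i}r^i\leq\beta_\ell\sum_{i\geq0}(r/\rho)^i\leq2T\beta_\ell$. Therefore
\[
\E[\mat B\mat B^\dagger|X]=M\epsilon^2\sum_{j=1}^k\beta_{k-j}\mat R_j\preceq2TM\epsilon^2\,\bar{\mat K}_k,
\qquad\text{so}\qquad
\E\|\bar{\mat K}_k^{-1/2}\mat B\|_{\rm F}^2\leq\frac1{4TN^2}.
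\]

Let $\mu_1\geq\cdots\geq\mu_T>0$ be the eigenvalues of $\bar{\mat K}_k^{-1}\hat{\mat K}_k$. The rows of $\bar{\mat K}_k^{-1/2}\mat A$ are orthonormal. By Weyl's inequality, $\sqrt{\mu_i}-1$ is thus at most the $i$-th singular value of $\bar{\mat K}_k^{-1/2}\mat B$. With $\log^+=\max\{\log,0\}$, it follows that
\begin{equation}\label{eq:muplus}
\E\sum_i\log^+\mu_i\leq2\sqrt T\;\E\|\bar{\mat K}_k^{-1/2}\mat B\|_{\rm F}\leq\frac1N .
\end{equation}

For the opposite direction, consider the function
\[
\zeta\mapsto\log\det\bigl((\mat A+\zeta\mat B)(\mat A+\zeta\mat B)^\dagger\bigr),\qquad\zeta\in\mathbb C .
\]
By the Cauchy--Binet formula it is the logarithm of a sum of squared moduli of polynomials, so it is subharmonic. Its average over $|\zeta|=1$ is therefore at least its value at $0$. Since $\mat B$ is circularly symmetric given $X$, we conclude that $\E\sum_i\log\mu_i\geq0$. Together with \eqref{eq:muplus}, this yields
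\[
\E\log^+(1/\mu_T)\leq\frac1N .
\]

Now let $J_b=\lceil N\log^+(1/\mu_T)\rceil$ and $\mat Q_b=e^{J_b/N}\hat{\mat K}_{bT}$. Then $\mat Q_b\succeq\bar{\mat K}_{bT}\succeq\mat K_{bT}$. The nonnegative integer $J_b$ has mean at most $2$, and hence entropy at most $3\log3-2\log2<2$. By \eqref{eq:muplus},
\begin{equation}\label{eq:Q}
H(J_b)+N\,\E\log\frac{\det\mat Q_b}{\det\bar{\mat K}_{bT}}\leq2+2T+1\leq5T .
\end{equation}
Finally, because $\mat K_{bT}\succeq\mat I$,
\begin{equation}\label{eq:Kbar}
\sum_b\E\log\frac{\det\bar{\mat K}_{bT}}{\det\mat K_{bT}}\leq\sum_b\E\tr(\bar{\mat K}_{bT}-\mat K_{bT})\leq nP\sum_\ell(\beta_\ell-\alpha_\ell).
\end{equation}
The proposition follows from Lemma~\ref{lem:side} with $\Omega=(U,\{J_b\})$ and from \eqref{eq:cost}, \eqref{eq:Q}, and \eqref{eq:Kbar}.
\end{proof}

\subsection{The Lower Bound}

A time-invariant filter changes the amplitudes of complex exponentials, but not their exponents. We therefore encode information in the exponents of a sum of exponentials that grows from the noise level to the peak power. We call such a signal a \emph{ramp}. The receiver sets up the linear equations of Prony's method, collecting them over several blocks.

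The guard intervals between ramps are as in \cite{KL2}. Signaling with exponents has been proposed for optical fibers \cite{FGT}, and signaling with zeros for unknown static multipath channels \cite{WJH}. Bounding the mutual information through the expected logarithm of a determinant is a familiar step in pre-log analyses; see \cite{KRDH}.

\begin{proposition}\label{prop:ramp}
Let $q,m\geq1$ be integers with $q\leq m(T-q)$ and $\alpha_0,\ldots,\alpha_{q-1}>0$. For every integer $D\geq(m+2)T$ and every $P\geq(qe)^2$, there is a random ramp of length $D$ and peak power at most $P$ with the following property.

Suppose that only the first transmit antenna is used, with peak power at most $P$. Suppose that the ramp ends with a block and is preceded by $\Lambda$ zeros, where
\begin{equation}\label{eq:guard}
P\sum_{\ell>\Lambda}\alpha_\ell\leq1 .
\end{equation}
Then the mutual information between the ramp and the outputs of the first receive antenna in the ramp's last $m$ blocks is at least
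\begin{equation}\label{eq:ramp}
q\left(1-\frac{(m+2)T}{D}\right)\log P-2q\log D-O(1).
\end{equation}
The $O(1)$ term does not depend on $P$, $D$, $\Lambda$, or the position of the ramp.
\end{proposition}

\begin{proof}
Relabel time so that the ramp occupies $1,\ldots,D$. Let $\omega_1,\ldots,\omega_q$ be independent and uniform on the discs of radius $1/D$ around the $q$-th roots of unity. These discs are at least $2/q$ apart, and $1/4\leq|\omega_i|^k\leq e$ for $0\leq k\leq D$. Define $g\geq1$ by $g^D=\sqrt P/(qe)$, put $z_i=g\omega_i$, and send
\[
X_k=\sum_{i=1}^qz_i^k,\qquad k=1,\ldots,D .
\]
Then $|X_k|^2\leq P$.

Write $\prod_i(1-z_i/z)=\sum_{j=0}^qc_jz^{-j}$, so that $c_0=1$ and $c_j=O(g^j)$. The vector $\vect c=(c_1,\ldots,c_q)^\top$ and the ramp determine each other. The map from $(\omega_i)$ to $(c_j/g^j)$ is injective on the discs. Up to sign, its Jacobian is the Vandermonde determinant of the $\omega_i$. Hence
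\begin{equation}\label{eq:hc}
h(\vect c)=q(q+1)\log g-2q\log D+O(1).
\end{equation}

Each block contains $T-q$ times $k$ for which $k-q$ lies in the same block. Choose a set $\mathcal K$ of $q$ such times from the last $m$ blocks, consecutive within each block. For $k\in\mathcal K$, in block $b(k)$, define
\[
E_k\triangleq\sum_{j=0}^qc_jY_{k-j}=\sum_\ell H^{(\ell)}_{b(k)}(c*X)_{k-\ell}+(c*Z)_k ,
\]
where $*$ denotes convolution. The ramp's contribution to $(c*X)_j$ is $O(g^q)$ for $j\leq q$ and zero for $q<j\leq D$. The earlier inputs contribute $O(g^q\sqrt P)$, and only for $j\leq q-\Lambda$. Since $k>q$, they reach $E_k$ only through paths $\ell>\Lambda$. Thus \eqref{eq:guard} gives $\E|E_k|^2=O(g^{2q})$.

Given the outputs $Y^*$ of the last $m$ blocks, $(E_k)_{k\in\mathcal K}$ is an affine function of $\vect c$ with matrix $\mat Y=[Y_{k-j}]_{k\in\mathcal K,\,1\leq j\leq q}$. Consequently,
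\begin{equation}\label{eq:hcY}
h(\vect c|Y^*)\leq2q^2\log g-\E\log|\det\mat Y|^2+O(1).
\end{equation}

It remains to bound the determinant from below. Let $\vect H$ consist of the $mq$ gains $H_b^{(\ell)}$ with $\ell<q$ in the last $m$ blocks. Condition on the inputs, the noise, and the gains of the paths $\ell\geq q$, all of which are independent of $\vect H$. Then $\det\mat Y=\Psi(\vect H)$ for a polynomial $\Psi$ of degree at most $q$. With $\hat h_b(z)=\sum_{\ell<q}h_b^{(\ell)}z^{-\ell}$, the homogeneous part of degree $q$ of $\Psi(\vect h)$ is
\begin{equation}\label{eq:top}
\det\bigl[z_i^k\,\hat h_{b(k)}(z_i)\bigr]_{k,i}\cdot\det\bigl[z_i^{-j}\bigr]_{i,j}.
\end{equation}

Partition $\{1,\ldots,q\}$ into sets $\mathcal I_b$, where $|\mathcal I_b|$ is the number of elements of $\mathcal K$ in block $b$. Choose $\vect h$ so that $\hat h_b(z_i)$ equals $g^{-q}$ for $i\in\mathcal I_b$ and is zero otherwise. Since the $\omega_i$ are separated, $h_b^{(\ell)}=O(g^{\ell-q})=O(1)$. The first matrix in \eqref{eq:top} is now block diagonal, with scaled Vandermonde blocks. Hence the Euclidean norm $\|\Psi\|$ of the coefficients of $\Psi$ satisfies
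\begin{equation}\label{eq:Psi}
\log\|\Psi\|^2\geq\bigl(2q(D-mT-q)-q(q+1)\bigr)\log g-O(1).
\end{equation}

For a standard complex Gaussian vector $\tilde{\vect H}$, the Carbery--Wright inequality \cite{CW} gives
\[
\Pr\bigl[|\Psi(\tilde{\vect H})|\leq t\|\Psi\|\bigr]=O(t^{1/q}),\qquad t>0,
\]
with a constant that depends only on the degree and the number of variables. Thus $\E(\|\Psi\|/|\Psi(\tilde{\vect H})|)^{1/(2q)}=O(1)$. The vector $\vect H$ has finite second moments and, by \eqref{eq:kappa}, finite entropy. Its relative entropy $\mathcal D$ with respect to $\tilde{\vect H}$ is therefore finite, and by stationarity it does not depend on the position of the ramp. The variational formula for relative entropy yields
\[
\frac1{2q}\,\E\log\frac{\|\Psi\|}{|\Psi(\vect H)|}\leq\mathcal D+\log\E\left(\frac{\|\Psi\|}{|\Psi(\tilde{\vect H})|}\right)^{1/(2q)}=O(1).
\]
So the right-hand side of \eqref{eq:Psi}, with another constant, also lower bounds $\E\log|\det\mat Y|^2$. Combining this with \eqref{eq:hc} and \eqref{eq:hcY}, we find
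\[
I(\vect c;Y^*)\geq2q(D-mT-2q)\log g-2q\log D-O(1).
\]
This implies \eqref{eq:ramp}, because $q<T$ and $2D\log g=\log P-O(1)$.
\end{proof}

The lower bound in \eqref{eq:ceiling} is trivial for $T=1$, so let $T\geq2$. Suppose that $\Lambda=\Lambda(P)$ satisfies \eqref{eq:guard}, tends to infinity, and is $O(\log P)$. Take $q=m=T-1$ and $D=\lceil\sqrt\Lambda\rceil$. Send independent ramps with a period equal to the least multiple of $T$ that is at least $\Lambda+D$. As the ramps are independent, $I(X;Y)$ is at least the sum of their individual mutual informations with $Y$. Proposition~\ref{prop:ramp} thus gives
\begin{equation}\label{eq:lower}
C(\SNR)\geq(1-o(1))\,\frac{(T-1)\log\SNR}{\Lambda},\qquad\SNR\to\infty .
\end{equation}
If $\alpha_\ell^{1/\ell}\to e^{-a}$ and $0<a'<a$, then $\Lambda=\lceil(\log P)/a'\rceil$ satisfies \eqref{eq:guard} for large $P$. Hence $C_\infty\geq(T-1)a'$. Letting $a'\uparrow a$ completes the proof of Theorem~\ref{thm:ceiling}.

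\section{Proof of Theorem~\ref{thm:prelog}}\label{sec:proof2}

\subsection{The Lower Bound}

With finitely many paths, one guard interval can serve two ramps. Indeed, the substitutions $X'_k=X_{-k}$ and $Y'_k=Y_{L-1-k}$ give a channel of the same form, with the order of the paths reversed. The bound \eqref{eq:ramp} therefore also holds for a time-reversed ramp that is \emph{followed} by $L$ zeros and that starts $L-1$ symbols before the first symbol of a block. Such a ramp is decoded from the $m$ blocks that begin there, through the last $q$ paths.

We transmit periodically at least $L$ zeros, a ramp, and an independent reversed ramp. The two alignments with the blocks require fewer than $2T$ additional zeros. For fixed $q\leq L$, $m$, and $D$ as in Proposition~\ref{prop:ramp}, we obtain
\begin{equation}\label{eq:tworamps}
\underline\Pi\geq\frac{2q}{L+2D+2T}\left(1-\frac{(m+2)T}{D}\right).
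\end{equation}
The choice $m=1$, $q=\lfloor T/2\rfloor$, $D=6T$ gives the first lower bound in \eqref{eq:prelog}.

For the second we may assume that $u\triangleq(T/L)^{1/3}<1/6$. Choose
\[
m=\lceil1/u\rceil,\qquad q=T-\lceil T/(m+1)\rceil,\qquad D=\lceil uL\rceil .
\]
Then $q\leq m(T-q)$, and
\[
q\geq(1-u)(T-1),\qquad\frac{(m+2)T}D\leq2u,\qquad2D+2T\leq3uL .
\]
The bound follows from \eqref{eq:tworamps}, since $(1-u)(1-2u)/(1+3u)\geq1-6u$.

\subsection{The Upper Bounds}

Inputs now leave the channel's memory abruptly, and the monotonicity behind Proposition~\ref{prop:upper} is lost. Instead we describe the matrices $\mat K_k$ to the receiver by a finite code. The code alternates updates in time and in order, much as Levinson-type recursions for linear prediction do. In this subsection, constants may depend on the channel parameters, but not on $n$, $P$, or the input.

Let $\mat W_{p,k}$ be the $p\times M$ matrix with rows $\vect X_k^\top,\ldots,\vect X_{k+p-1}^\top$, and put
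\[
\mat S_p[i,j]=\mat I+\sum_{k=i}^j\mat W_{p,k}\mat W_{p,k}^\dagger,\qquad F_p[i,j]=\log\det\mat S_p[i,j].
\]
Here $F_p[i,j]=0$ if $p=0$ or if the interval is empty. Note that
\begin{equation}\label{eq:shift}
\mat S_p[i,j]^-=\mat S_{p-1}[i,j],\qquad\mat S_p[i,j]^+=\mat S_{p-1}[i+1,j+1].
\end{equation}

Call a positive definite matrix $\mat S$ \emph{known} if the receiver can compute from the description an $\hat{\mat S}$ with $\hat{\mat S}\preceq\mat S\preceq O(1)\hat{\mat S}$. Up to constant factors, each $\mat K_{bT}$ equals $\mat S_T$ on an interval of $L$ indices. If a description $\Omega$ makes all these matrices known, then Lemma~\ref{lem:side} gives
\begin{equation}\label{eq:desc}
I(X;Y)\leq H(\Omega)+O(n).
\end{equation}

The description begins with the integer parts of all $F_p[i,j]$ with $p\leq T$ and $j-i\leq L$. Only $O(n)$ of these can be nonzero, and by Jensen's inequality their expected sum is $O(n\log P)$. Their joint entropy is thus $O(n\log\log P)$. They make known all the determinants and Schur complements needed below. The rest of the description consists of the indices supplied by the next lemma. By the \emph{cost} of an index we mean the logarithm of the size of the list from which it is taken.

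\begin{lemma}\label{lem:extend}
Let $\mat S$ be positive definite of size $p+1$. Suppose that $\mat S^-$, $s(\mat S)$, a positive definite $\mat B\preceq\mat S^-$, and a number $\varrho\geq s(\mat S)$ are known. Suppose also that the receiver has a monic $\vect w_0$ with $\|\vect w(\mat S)^--\vect w_0^-\|^2_{\mat B}=O(\varrho)$. Then $\mat S$ can be made known at cost
\[
\log\frac{\det\mat S^-}{\det\mat B}+p\log\frac{\varrho}{s(\mat S)}+O(1).
\]
\end{lemma}

\begin{proof}
Let $\mathcal E=\{\vect y\in\mathbb C^p:\|\vect y\|^2_{\mat S^-}\leq s(\mat S)\}$. Adding an element of $\mathcal E$ to $\vect w^-$ in \eqref{eq:schur1} changes that quadratic form by a factor of at most $3$ in either direction. It thus suffices to specify $\vect w(\mat S)^-$ to within $\mathcal E$.

The receiver has an ellipsoid $\{\vect y:\|\vect y-\vect w_0^-\|^2_{\mat B}\leq O(\varrho)\}$ that contains this vector. It also contains a translate of $\mathcal E$. By the usual packing argument, it can be covered by a number of translates of $\mathcal E$ that is at most a constant times the volume ratio, and hence at most a constant times
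\[
\left(\frac{\varrho}{s(\mat S)}\right)^p\frac{\det\mat S^-}{\det\mat B}.
\]
Constructing the cover from the receiver's approximations of the two ellipsoids changes only the constant.
\end{proof}

We use Lemma~\ref{lem:extend} in three ways. Throughout, $i\leq j$, and the $O(1)$ terms in the costs are omitted.

\emph{Extension to the right.} Suppose that $\mat S_0=\mat S_p[i,j]$ is known, and let $\mat S=\mat S_p[i,j+1]$. By \eqref{eq:shift},
\[
\mat S^-\preceq\mat S_0^-+\mat S_0^+\preceq2\mat S^-,
\]
so $\mat S^-$ is known. Take $\vect w_0=\vect w(\hat{\mat S}_0)$. Since $\mat S_0\preceq\mat S$, both $\|\vect w_0\|^2_{\mat S_0}$ and $\|\vect w(\mat S)\|^2_{\mat S_0}$ are $O(s(\mat S))$. The difference of the two vectors has last entry zero, so the lemma applies with $\mat B=\mat S_0^-$ and $\varrho=s(\mat S)$. The cost is
\begin{equation}\label{eq:right}
F_{p-1}[i,j+1]-F_{p-1}[i,j].
\end{equation}

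\emph{Extension to the left.} By time reversal, if $\mat S_p[i,j]$ is known, then $\mat S_p[i-1,j]$ can be made known at cost
\begin{equation}\label{eq:left}
F_{p-1}[i,j+1]-F_{p-1}[i+1,j+1].
\end{equation}

\emph{Extension in order.} Suppose that $\mat S_p[i,j]$ and $\mat S_1'=\mat S_p[i,j+1]$ are known, and let $\mat S=\mat S_{p+1}[i,j]$. Then $\mat S^-$ is known and $\mat S^+\preceq\mat S_1'$. Hence $\varrho\triangleq s(\mat S_1')\geq s(\mat S)$. Let $\vect w_0$ be $\vect w(\hat{\mat S}_1')$ preceded by a zero, so that $\|\vect w_0\|_{\mat S}^2=O(\varrho)$. By \eqref{eq:schur1}, the lemma applies with $\mat B=\mat S^-$. The cost is
\begin{equation}\label{eq:order}
p\log\frac{s(\mat S_p[i,j+1])}{s(\mat S_{p+1}[i,j])}.
\end{equation}

These steps allow us to describe $\mat S_T[i,j]$ from scratch whenever $j-i<L$. We call such an interval a \emph{core}. The scalar $\mat S_1[i,j]$ is already known. For $p=1,\ldots,T-1$ we perform one extension to the right and one in order. Write
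\[
\delta_p=F_p[i,j+1]-F_p[i,j],\qquad f_p=F_p[i,j]-F_{p-1}[i,j]\geq0,\qquad F=F_{T-1}.
\]
By \eqref{eq:right} and \eqref{eq:order}, the total cost of the core is
\begin{align}
\sum_{p=1}^{T-1}\bigl(\delta_{p-1}+p(\delta_p-\delta_{p-1}+f_p-f_{p+1})\bigr)
&=(T-1)\delta_{T-1}+F[i,j]-(T-1)f_T\nonumber\\
&\leq(T-1)\bigl(F[i,j+1]-F[i,j]\bigr)+F[i,j].\label{eq:core}
\end{align}

Now let $L\geq T$ and $d=L-T+1$. Take a core $[i,j]$ of $T-1$ indices. Extend $\mat S_T[i,j]$ to the right $d$ times and, starting again from the core, to the left $d$ times. Each of the $d+1$ intervals of length $L$ that contain the core is the union of a left and a right extension. Its matrix $\mat S_T$ is within a factor of $2$ of the sum of their matrices, and is therefore known. By \eqref{eq:right}, \eqref{eq:left}, and \eqref{eq:core}, the cost of all this is at most
\[
\Gamma_i=(T-1)\bigl(F[i,j+1]-F[i,j]\bigr)+F[i,j+d]+F[i-d+1,j+1]-F[i+1,j+1].
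\]
It suffices to use the cores whose $i$ lies in one residue class modulo $d+1$. Each core involves a bounded number of steps and is described independently of the others, so the constants do not accumulate.

We choose the residue class by averaging. Let $\Phi_t$ be the sum of $F$ over all intervals of $t$ indices. Then $\Phi_0=0$ and
\[
\Phi_{t+1}-\Phi_t=\sum_k\bigl(F[k-t,k]-F[k-t,k-1]\bigr).
\]
This difference is nonincreasing in $t$, because $\log\det(\mat A+\mat W\mat W^\dagger)-\log\det\mat A$ is nonincreasing in $\mat A$. Hence $(T-1)(\Phi_T-\Phi_{T-1})\leq\Phi_{T-1}$, and
\[
\sum_i\Gamma_i=(T-1)(\Phi_T-\Phi_{T-1})+2\Phi_L-\Phi_{T-1}\leq2\Phi_L .
\]
By Jensen's inequality, $\E\Phi_L\leq(n+L+T)(T-1)\log(1+LTP)$. For the residue class of least expected cost, \eqref{eq:desc} therefore gives
\[
I(X;Y)\leq\frac{2(n+L+T)(T-1)}{L-T+2}\log(1+LTP)+O(n\log\log P).
\]
This proves the upper bound in \eqref{eq:prelog}.

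For arbitrary $L$ we describe each block separately. Let $[i_0,i_0+L-1]$ be the block's interval, and let $t=\lceil L/2\rceil$. The $t$ cores $[i,i+t-1]$ with $i_0\leq i<i_0+t$ lie in this interval. The same monotonicity gives
\[
F[i,i+t]-F[i,i+t-1]\leq F[i_0+t,i+t]-F[i_0+t,i+t-1],
\]
and the right-hand sides sum to $F[i_0+t,i_0+2t-1]$. Choose the core for which the left-hand side has the least expectation, and extend it to both ends of the interval. The expected cost is at most that of
\[
\frac{T-1}{t}F[i_0+t,i_0+2t-1]+F[i,i_0+L-1]+F[i_0+1,i+t].
\]
Averaged over the blocks, each $F$ here has expectation at most $(T-1)\log P+O(1)$. Thus \eqref{eq:desc} gives
\[
\overline\Pi\leq\frac{T-1}T\left(2+\frac{T-1}t\right)\leq2+\frac{2T}L .
\]
This completes the proof of Theorem~\ref{thm:prelog}.

\section{Multipath Channels of Sublogarithmic Capacity}\label{sec:between}

Between geometric decay and finitely many paths lie variances such as $\alpha_\ell=\exp(-\ell^\tau)$ with $\tau>1$. For $T=M=N=1$, the capacity of such a channel is unbounded but at most $\log\log\SNR+O(1)$ \cite{KL2}. Our bounds show that a coherence time of two symbols already produces a power of $\log\SNR$, and they identify the exponent.

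\begin{theorem}\label{thm:between}
Let $T\geq2$ and $\alpha_\ell=\exp(-\ell^\tau)$ with $\tau>1$. Then, for all $M$ and $N$,
\[
1-o(1)\leq\frac{C(\SNR)}{(T-1)(\log\SNR)^{1-1/\tau}}\leq\tau+o(1),\qquad\SNR\to\infty .
\]
\end{theorem}

\begin{proof}
Let $\Lambda=\lceil(\log P)^{1/\tau}\rceil$ and $\rho=\alpha_\Lambda/\alpha_{\Lambda-1}\leq1/e$. Put $\beta_\ell=\alpha_\ell$ for $\ell\leq\Lambda$, and $\beta_\ell=\alpha_\Lambda\rho^{\ell-\Lambda}$ for $\ell>\Lambda$. Since $\alpha_{\ell+1}/\alpha_\ell$ is decreasing, $\{\beta_\ell\}$ satisfies the hypotheses of Proposition~\ref{prop:upper}. Moreover,
\[
P\sum_{\ell>\Lambda}\beta_\ell\leq\frac{\rho}{1-\rho}\leq1,\qquad\log\frac1\rho\leq\tau\Lambda^{\tau-1}.
\]
Proposition~\ref{prop:upper} thus gives $C(\SNR)\leq(T-1)\tau\Lambda^{\tau-1}+O(\log\Lambda)$, which is the upper bound. The same $\Lambda$ satisfies \eqref{eq:guard}, so \eqref{eq:lower} gives the lower bound.
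\end{proof}

\emph{Note:} We have not determined the constant in Theorem~\ref{thm:between}, the true size of the error term in Theorem~\ref{thm:ceiling}, or the exact pre-log when $L$ is comparable to $T$.

The three theorems follow one pattern. Let $\Lambda$ be the number of symbols after which the echo of a full-power input has fallen to the noise level. For $T\geq2$ and $\Lambda\gg T$, the leading term in each theorem is a constant multiple of $(T-1)\log\SNR/\Lambda$. The constant is $1$ for geometric decay and $2$ for finitely many paths. The bounded capacity found in \cite{KL1} belongs to the case in which $\Lambda$ grows as fast as $\log\SNR$.

\end{document}
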